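\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\gen{\mathfrak{g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Critical values of Euler polynomials]{Critical values of Euler polynomials and Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $k\geq 7$ the critical values of the Euler polynomial $E_k(x)$ are distinct, apart from the coincidences forced by the symmetry $x\mapsto 1-x$. For every number field $K$ we then determine the rational functions $g$ for which $E_k(x)=g(y)$ has infinitely many solutions in $K$. We also give, for every $k\geq 1$ and every nonconstant $g\in\Q[y]$, a necessary and sufficient condition for
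$$-1^k+2^k-\cdots+(-1)^xx^k=g(y)$$
to have infinitely many integer solutions.
\end{abstract}

\maketitle

\section{Introduction}

The {\it critical points} of a polynomial $f\in\C[x]$ are the zeros of $f'$, and its {\it critical values} are the values of $f$ at these points. One calls $f$ a {\it Morse polynomial} if it has $\deg f-1$ distinct critical values. The {\it monodromy group} of $f$ is the Galois group of $f(x)-t$ over $\C(t)$. For a Morse polynomial it is the full symmetric group, see \cite[Section 4.4]{Se}. The critical values govern the genus of the curves $f(x)=g(y)$, and thereby their integral and rational points.

We are concerned with the Euler polynomials, given by
$$\frac{2e^{xt}}{e^t+1}=\sum_{k\geq0}E_k(x)\frac{t^k}{k!},$$
and with the equation
\begin{equation}\label{EQ}
-1^k+2^k-\cdots+(-1)^xx^k=g(y)
\end{equation}
in integers $x\geq1$ and $y$. Its left side is $(E_k(0)+(-1)^xE_k(x+1))/2$. For even index one can write $E_{2m}(x)=\widetilde E_m((x-\frac12)^2)$. Kreso and Rakaczki \cite{KR} showed that Euler polynomials have essentially no other decompositions. With the criterion of Bilu and Tichy \cite{BT} they deduced that for $k\geq7$ and $g\in\Q[y]$ of degree at least $2$, equation \eqref{EQ} has finitely many solutions unless $g$ lies in one of five families. Bazs\'o extended this to arithmetic progressions \cite{Ba1}, and obtained effective results for $k\geq7$ when $g$ is quadratic or of the form $cy^\ell+d$ \cite{Ba2}.

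These results concern integer solutions and polynomial $g$. What they use about critical values is Rakaczki's theorem \cite{Ra} that $E_k(x)+b$ has at least three simple zeros for $k\geq7$ and $b\in\C$. Kreso and Tichy \cite[Section 6]{KT} suggested that much more should be true, namely that an Euler polynomial never takes the same value at three distinct critical points. Our first theorem confirms this in the sharpest form. (For $k\leq6$ their suggestion is clear from \eqref{small} below.)

\begin{theorem}\label{CV}
Let $k\geq7$. The critical points of $E_k$ are simple. Two distinct critical points $\alpha,\beta$ satisfy $E_k(\alpha)=E_k(\beta)$ if and only if $k$ is even and $\alpha+\beta=1$. The monodromy group of $E_k$ is $S_k$ if $k$ is odd, and $C_2\wr S_{k/2}$ if $k$ is even.
\end{theorem}

Thus $E_k(x)+b$ has at least $k-2$ simple zeros for odd $k$ and at least $k-4$ for even $k$, and these bounds are attained. Theorem \ref{CV} lets us pass from integer solutions to solutions in a number field, and from polynomials to rational functions.

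\begin{theorem}\label{RAT}
Let $k\geq7$, let $K$ be a number field, and let $g\in K(y)$ have degree at least $2$. The equation $E_k(x)=g(y)$ has infinitely many solutions $x,y\in K$ if and only if one of the following holds.
\begin{itemize}
\item[i)] $g(y)=E_k(p(y))$ with $p\in K(y)$.
\item[ii)] $k=2m$ and $g(y)=\widetilde E_m(q(y)p(y)^2)$, where $p\in K(y)$, $q\in K[y]$ is squarefree, $1\leq\deg q\leq4$, and the curve $w^2=q(y)$ has infinitely many $K$-points.
\item[iii)] $k=8$ and $g(y)=\widetilde E_4(\theta)+\gamma\mu(y)^2$, where $\theta\in K$ is a zero of $\widetilde E_4'$, $\gamma\in K^*$, $\mu\in K(y)$ has degree $1$, and the genus one curve
$$\gamma w^2=\frac{E_8(x)-\widetilde E_4(\theta)}{\left((x-\frac12)^2-\theta\right)^2}$$
has infinitely many $K$-points.
\end{itemize}
\end{theorem}

The cubic $\widetilde E_4'$ is irreducible over $\Q$, so iii) does not occur for $K=\Q$. The theorem applies equally to alternating power sums over arithmetic progressions, since these arise from $E_k$ by linear substitutions. For $k\leq6$ there are more curves of small genus, and they are determined in Proposition \ref{SMALL}.

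For integer solutions we remove the restriction on $k$ and obtain an equivalence. Put
$$P_k(z)=2^kE_k\left(\frac{z+1}{2}\right),\qquad P_{2m}(z)=H_m(z^2).$$
With $z=2x+1$ and $\varepsilon=(-1)^x$, equation \eqref{EQ} becomes
\begin{equation}\label{EQZ}
P_k(z)=G_\varepsilon(y):=\varepsilon2^k\bigl(2g(y)-E_k(0)\bigr),\qquad z\equiv\varepsilon\pmod 4.
\end{equation}
Let $D_n(x,a)$ be the Dickson polynomial, so that $D_n(x+a/x,a)=x^n+(a/x)^n$. For odd $n$ put $\Delta_n(t)=(2/3)^{(n-1)/2}D_n(t,3/2)$.

Each row of the following table gives a polynomial $G$, a curve $\Gamma$, and two functions $z,y$ on $\Gamma$ with $P_k(z)=G(y)$. Here $a,c\in\Q^*$ and $\delta,p,q\in\Q[y]$, where $\delta$ is linear and $q$ is squarefree of degree $1$ or $2$. The coordinate on a line is $t$.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l|c|l|l|l|l}
 &$k$&$G$&$\Gamma$&$z$&$y$\\ \hline
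1&any&$\delta$&line&$t$&$\delta(y)=P_k(t)$\\
2&any&$P_k(p)$&line&$p(t)$&$y=t$\\
3&$2m$&$H_m(qp^2)$&$w^2=q(t)$&$wp(t)$&$y=t$\\
4&$3$&$c^{-1}D_n(\delta,a)$&line&$c^{-1}D_n(t,a)$&$\delta(y)=a^{-1}D_3(t,a)$\\
5&$4$&$\frac12+\frac94D_n(\delta,1)$&line&$\Delta_n(t)$&$\delta(y)=\frac49D_4(t,\frac32)$\\
6&$4$&$5-\frac94a^{-n}D_n(\delta,a)^2$&$t^2+aw^2=6$&$\Delta_n(t)$&$\delta(y)=\frac23atw$\\
7&$5$&$a\delta^2$&line&$at^2$&$\delta(y)=t(a^2t^4-5)$\\
8&$6$&$64+a\delta^2$&$t^2-aw^2=5$&$t$&$\delta(y)=aw^3$
\end{tabular}
\end{center}

\noindent In row 4 we require $3\nmid n$ and $c^2=a^n$. In rows 5 and 6 we require $n$ to be odd.

\begin{theorem}\label{INT}
Let $k\geq1$ and let $g\in\Q[y]$ be nonconstant. Equation \eqref{EQ} has infinitely many integer solutions if and only if, for some $\varepsilon=\pm1$, the polynomial $G_\varepsilon$ can be written as in a row of the table in such a way that
\begin{itemize}
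\item[a)] $\Gamma$ is a line, a parabola, or a hyperbola whose asymptotes have irrational slopes, and
\item[b)] some connected component of $\Gamma(\R)$ on which $z$ is unbounded above contains a rational point with $y\in\Z$ and $z\in\varepsilon+4\Z$.
\end{itemize}
\end{theorem}

For example, by rows 7 and 8 the equations
$$-1^5+\cdots+(-1)^xx^5=\frac{y^2-1}{4},\qquad -1^6+\cdots+(-1)^xx^6=\frac{5y^2+1}{2}$$
have infinitely many solutions, among them $(4,57)$ and $(2,5)$ respectively. So the bound $k\geq7$ cannot be lowered in Theorem \ref{RAT}, nor in the theorem of \cite{KR}.

The finiteness statements rest on the theorems of Faltings and Siegel, and we obtain no bound for the size of the solutions.

We mention some related work. Curves $f(x)=g(y)$ of genus at most one were studied for polynomials by Avanzi and Zannier \cite{AZ} and by An and Diep \cite{AD}. Pakovich \cite{Pa} studied them when $f$ is a rational function with the maximal number of critical values. Our genus computations are of the same standard kind, and the main work lies in the proof of Theorem \ref{CV}.

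\section{Critical values of Euler polynomials}\label{Sec2}

We begin with classical facts, restated for $P_m$; see \cite[Chapter 23]{AS} and \cite{Br}. For even $j\geq0$ put $L_j=\sum_{l\geq0}(-1)^l(2l+1)^{-j-1}$. Then $0<1-L_j<3^{-j-1}$ and $\sum_jL_jt^j=\frac\pi4\sec\frac{\pi t}{2}$.

\begin{proposition}\label{PROP}
Let $m\geq1$.
\begin{itemize}
\item[i)] $P_m\in\Z[z]$ is monic, $P_m(-z)=(-1)^mP_m(z)$ and $P_m'=mP_{m-1}$.
\item[ii)] $P_m(z+1)+P_m(z-1)=2z^m$.
\item[iii)] $P_j(0)=(-1)^{j/2}\,2\,j!\,(2/\pi)^{j+1}L_j$ for even $j$.
\item[iv)] On $[-1,1]$, the functions $P_m(z)$ and $\cos\frac\pi2(z-m)$ have the same zeros and the same sign.
\item[v)] $E_m\in\Z[x]$ for even $m$.
\end{itemize}
\end{proposition}

We have $P_1=z$, $P_2=z^2-1$ and
\begin{equation}\label{small}
\begin{aligned}
P_3&=z^3-3z,& P_4&=(z^2-3)^2-4,\\
P_5&=z(z^2-5)^2,\qquad& P_6&=(z^2-5)^3+64.
\end{aligned}
\end{equation}

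Euler polynomials are well approximated by trigonometric functions, see Dilcher \cite{Di}. We need explicit forms of this. Put
$$F_m(\zeta)=\frac{\pi(\pi/2)^m}{4\,m!}P_m\left(\frac{2\zeta}\pi\right)=\sum_{j\leq m,\ j\text{ even}}(-1)^{j/2}L_j\frac{\zeta^{m-j}}{(m-j)!}$$
and $\rho_m(\zeta)=F_m(\zeta)-\cos(\zeta-m\pi/2)$. Then $F_m'=F_{m-1}$, $\rho_m'=\rho_{m-1}$ and
\begin{equation}\label{step}
\rho_m(\zeta)+\rho_m(\zeta-\pi)=\frac\pi2\,\frac{(\zeta-\pi/2)^m}{m!}.
\end{equation}
The coefficient of $\zeta^l/l!$ in $\rho_m$ vanishes unless $l\equiv m\pmod2$, and its modulus is at most $\min(1,3^{l-m-1})$. Hence
\begin{align}
|\rho_m(\zeta)|&\leq3^{-m-1}e^{3|\zeta|},\label{bdA}\\
|\rho_m(\zeta)|&\leq2.1\,R^m/m!\qquad\text{if }|\zeta|\leq R,\quad m/e\leq R\leq0.7m.\label{bdB}
\end{align}
To see \eqref{bdB}, put $s=R/m$. Then $R^l/l!\leq s^{l-m}R^m/m!$ for all $l\geq0$, so $|\rho_m(\zeta)|\,m!/R^m\leq3s^2/(9s^2-1)+s^2/(1-s^2)$. This function is convex in $s^2$ and is less than $2.1$ at $s=1/e$ and at $s=0.7$.

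For the rest of this section let $k\geq7$ and $n=k-1$. Define $A,V\in\Z[u]$ by
\begin{align*}
P_n(z)&=zA(z^2),& V(z^2)&=P_k(z)&&\text{for even }k,\\
P_n(z)&=(z^2-1)A(z^2),& V(z^2)&=P_k(z)^2&&\text{for odd }k.
\end{align*}
Then $A$ is monic of degree $N=\lfloor k/2\rfloor-1$. We must show that $V$ is injective on the zeros of $A$. The following auxiliary lemma reduces this to the study of a single fibre. Its proof is the classical argument behind Perron's criterion \cite{Pe}.

\begin{lemma}\label{CONJ}
For $k\geq8$ the zeros of $A$ are simple and conjugate over $\Q$, and one of them is real. For $k\geq12$ there is a real $z$ with $1<z<3.8$ and $A(z^2)=0$.
\end{lemma}

\begin{proof}
If $n$ is odd, then $A(4)=P_n(2)/2=1$. So each monic irreducible factor of $A$ takes the value $\pm1$ at $4$, and has a zero with $|u-4|\leq1$. If $n$ is even, then $E_n(x)=U\hat A(U)$, where $U=x^2-x=(u-1)/4$ and $\hat A\in\Z[U]$ is monic with $\hat A(2)=E_n(2)/2=1$. So each irreducible factor of $A$ has a zero with $|u-9|\leq4$. Put $z_0=2$ or $z_0=3$ respectively. In both cases the zero is $z^2$ with $|z-z_0|<0.8$.

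Let $n\neq8,10$ and $\zeta_0=\pi z_0/2$. On the circle $|\zeta-\zeta_0|=0.4\pi$ we have $|\cos(\zeta-n\pi/2)|=|\sin(\zeta-\zeta_0)|\geq\sin0.4\pi>0.9$. By \eqref{step} and \eqref{bdA}, $|\rho_n|$ is bounded there by
$$\frac\pi2\frac{(0.9\pi)^n}{n!}+\frac{e^{1.2\pi}}{3^{n+1}}\quad(n\geq7\text{ odd}),\qquad \frac\pi2\frac{(1.4\pi)^n}{n!}+\frac{e^{2.7\pi}}{3^{n+1}}\quad(n\geq12\text{ even}).$$
Both bounds are less than $1/2$. By Rouch\'e's theorem $P_n$ has exactly one zero in $|z-z_0|<0.8$, counted with multiplicity. This zero is real, and $A$ has only one irreducible factor.

For $n=8$ the cubic $\hat A=U^3-6U^2+17U-17$ has no rational zero. For $n=10$ the polynomial $\hat A=U^4-10U^3+55U^2-155U+155$ is Eisenstein at $5$ and changes sign on $[2,3]$.
\end{proof}

For $k\geq8$ it follows that the fibres of $V$ on the zeros of $A$ all have the same size. We denote it by $r$. Note that $r\mid N$. We first look at the real zeros, whose location was studied by Howard \cite{Ho}.

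\begin{lemma}\label{REAL}
Let $k\geq8$. Each fibre contains at most two real zeros of $A$, and some fibre contains exactly one. In particular, $r$ is odd.
\end{lemma}

\begin{proof}
For $z\geq-1$ and $m\geq1$ write
$$P_m(z)=\Pi_m(z)+2\sum_{j\geq0}(-1)^j\max(z-1-2j,0)^m.$$
The sum is zero for $z\leq1$ and positive for $z>1$. We have $\Pi_m(z+2)=-\Pi_m(z)$, so $\Pi_m(z)$ has the sign of $\cos\frac\pi2(z-m)$. Let $c\in\{0,1,2,3\}$ with $c\equiv k\pmod4$, and put $I_j=[c+4j,c+4j+2]$ for $j\geq0$. Since $\Pi_k'=k\Pi_n$, the maximum of $|\Pi_k|$ is $C=\Pi_k(c+4j)$.

The nonzero coefficients of $P_n$ alternate in sign. With Proposition \ref{PROP} iv), this shows that the real zeros of $A$ are the squares of the zeros $z>1$ of $P_n$. At such a zero $\Pi_n(z)<0$, so $z$ lies in some $I_j$. On $I_j$ the polynomial $P_n$ is strictly convex, because $\Pi_{k-3}>0$ in the interior. It is positive at both ends, except that for $c\leq1$ the point $c$ is a simple zero at which $P_n$ decreases. Hence $I_j$ contains either no zero of $P_n$ or two zeros $\alpha_j<\alpha_j'$.

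For $z\geq0$ we have $P_m(z+4)-P_m(z)=2(z+3)^m-2(z+1)^m>0$. So if $I_{j+1}$ contains zeros, then so does $I_j$, and $\alpha_j<\alpha_{j+1}-4<\alpha_{j+1}'-4<\alpha_j'$. Therefore
\begin{gather*}
P_k(\alpha_{j+1})>P_k(\alpha_j+4)>P_k(\alpha_j),\\
P_k(\alpha_{j+1}')>P_k(\alpha_{j+1}'-4)>P_k(\alpha_j').
\end{gather*}
Moreover $P_k(\alpha_j)\geq P_k(c+4j)\geq C$ and $-C<P_k(\alpha_j')<P_k(\alpha_j)$.

Thus a value $|P_k|\geq C$ occurs at no more than one $\alpha_j$ and one $\alpha'_j$. A value $|P_k|<C$ occurs at no $\alpha_j$ and at no more than two $\alpha_j'$. This proves the first claim. If $I_J$ is the last interval containing zeros, then $|P_k|$ is larger at $\alpha_J$ than at all the other points $\alpha_j,\alpha_j'$. This gives the second claim, unless $\alpha_J=c\leq1$, in which case $A$ has only one real zero. Finally, the nonreal points in the fibre of a real value come in conjugate pairs.
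\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{NONREAL}
Let $k\geq38$ and let $v$ be real with $|v|\leq1.001$. Then every multiple zero of $F_k-v$ is real.
\end{lemma}

\begin{proof}
Suppose that $F_k(\beta)=v$ and $F_n(\beta)=0$, where $\beta=a+ib$ is not real. By symmetry we may assume $a\geq0$ and $b>0$. Put $\phi=\beta-k\pi/2$ and $w=\beta-\pi/2$. Then
\begin{equation}\label{crit}
\sin\phi=\rho_n(\beta).
\end{equation}
As $n\geq37$, Stirling's formula gives $(n/e)^n/n!<1/15$.

Let $Q=F_k-iF_n$ and $\sigma=\rho_k-i\rho_n$. Then $Q(\beta)=v$ and $\sigma(\beta)=v-e^{i\phi}$. For even $j\geq0$ put $d_j=L_j-L_{j-2}$, where $L_{-2}=0$. The series
$$D(t)=\sum_jd_jt^j=\frac{\pi(1-t^2)}{4\cos(\pi t/2)}=\frac\pi4\prod_{l\geq1}\left(1-\frac{t^2}{(2l+1)^2}\right)^{-1}$$
converges for $|t|<3$, all $d_j$ are positive, and $D(1)=1$. Put $e_m(X)=\sum_{0\leq l\leq m}X^l/l!$, which is $0$ for $m<0$. With $X=i\zeta$, partial summation gives
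$$i^kQ(\zeta)=\sum_jd_je_{k-j}(X),\qquad i^k\sigma(\zeta)=\sum_jd_j\bigl(e_{k-j}(X)-e^X\bigr).$$
For $m\geq0$ Taylor's formula reads
$$e^X-e_m(X)=\frac{X^{m+1}}{m!}J_m,\qquad J_m=\int_0^1(1-t)^me^{tX}\,dt.$$
Let $\re X\leq0$ and $|X|\leq R=sn$ with $1/e\leq s\leq1$. Then $|e^X-e_m(X)|\leq s^{m+1}n^n/n!$ for every $m\in\Z$. Hence $|\sigma(\zeta)|\leq s^2D(1/s)R^n/n!$. The function $s^2D(1/s)$ is convex, and its values at $1/e$ and $1$ are $1.58\ldots$ and $1$. So
\begin{equation}\label{bdC}
|\sigma(\zeta)|\leq1.6\,R^n/n!\qquad\text{if }\im\zeta\geq0,\quad|\zeta|\leq R,\quad n/e\leq R\leq n.
\end{equation}

\underline{Step 1: $|\beta|<0.68n$.} Otherwise $X=i\beta$ satisfies $|X|\geq\frac58(k+2)$. For $m\geq1$ integration by parts gives $XJ_m=mJ_{m-1}-1$, whence
$$|(m+1-X)J_m-1|=\left|\int_0^1\bigl(t(1-t)^m\bigr)'e^{tX}dt\right|\leq2\max_{[0,1]}t(1-t)^m\leq\frac1{m+1}.$$
Put $T=|X|^{k+1}/(k!\,|k+1-X|)$. Then $|e^X-e_k(X)|\geq Tk/(k+1)$. For $j\geq2$ and $m=k-j\geq1$ we have $|k+1-X|/|m+1-X|\leq(k+1)/(m+1)$, and so
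$$|e^X-e_m(X)|\leq\frac T{|X|^j}\,\frac{(k+1)!}{(m+1)!}\,\frac{m+2}{m+1}\leq T\left(\frac{k+2}{|X|}\right)^j\leq T\left(\frac85\right)^j.$$
Now $D(8/5)<1.93\,d_0$, $|e^X|\leq1$ and $e_0=1$. Therefore
$$|v|\geq\frac\pi4\left(\frac{38}{39}-0.93\right)T-1>0.03\,T-1.$$
But $k!\leq(k/2)^k$ gives $T\geq\frac5{13}(\frac54)^{38}>1800$, a contradiction.

\underline{Step 2: $|\beta|>n/e$, $a\geq0.29n$ and $b\leq0.62n$.} Taking real and imaginary parts in \eqref{crit}, we find
$$|\sin\re\phi|\leq|\rho_n(\beta)|,\qquad|\cos\re\phi|\leq\max_{[a,\beta]}|\rho_{n-1}|.$$
If $|\beta|\leq n/e$, then by \eqref{bdB} the right sides are less than $1/7$ and $e/7$. This is impossible. So $s=|\beta|/n$ lies in $(1/e,0.68)$.

If $b\leq1$, the remaining claims are clear. If $b>1$, then \eqref{crit} and \eqref{bdB} give $e^b<3\sinh b\leq3|\sin\phi|<(es)^n$. Thus $b<n(1+\log s)<0.62n$ and $(a/n)^2>s^2-(1+\log s)^2$. On $[1/e,0.68]$ the last function first increases and then decreases, and it exceeds $0.29^2$ at both ends.

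\underline{Step 3: $B:=\frac\pi2|w|^n/n!<18$, $b<4$ and $a\geq0.35n$.} For real $t$ we have $|\beta-t|^2=|w|^2-(t-\pi/2)(2a-t-\pi/2)$, and $|w|<0.68n$. For $t=3\pi/2$ and $t=2\pi$ this gives
$$\left|\frac{\beta-t}{w}\right|^n\leq\exp\left(-\frac{t-\pi/2}{0.68^2}\left(0.29-\frac{2t+\pi}{148}\right)\right).$$
In particular $|w-\pi|^n\leq0.25|w|^n$ and $|\beta-2\pi|^n\leq0.16|w|^n$. Applying \eqref{step} twice, we get
$$\sigma(\beta)=M(w)-M(w-\pi)+\sigma(\beta-2\pi),\qquad M(w)=\frac\pi2\frac{w^n}{n!}\left(\frac wk-i\right).$$
Here $|M(w)|\geq0.38B$ by Step 2. Also $|M(w-\pi)|\leq0.25|M(w)|$, since $|w-\pi-ik|\leq|w-ik|$. By \eqref{bdC} with $R=\max(|\beta-2\pi|,n/e)$ we have $|\sigma(\beta-2\pi)|\leq0.163B+0.11$. Hence
$$2.001\geq|\sigma(\beta)|\geq0.285B-0.163B-0.11,$$
and $B<18$. In the same way \eqref{step} and \eqref{bdB} give
$$\sinh b\leq|\rho_n(\beta)|\leq1.25B+0.22B+0.14<27.$$
So $b<4$, and $a^2>(n/e)^2-16>(0.35n)^2$.

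\underline{Step 4: the contradiction.} Let $\zeta$ lie on the segment $[a,\beta]$, and put $\omega_j=\zeta-\pi/2-j\pi$. For $m\in\{n,k\}$ we estimate
$$\eta_m(\zeta)=\rho_m(\zeta)-\frac{\omega_0}m\rho_{m-1}(\zeta).$$
Choose an integer $h$ with $|a-h\pi|\leq\pi/2$. Applying \eqref{step} $h$ times, we obtain
$$|\eta_m(\zeta)|\leq\frac\pi2\sum_{j=1}^{h-1}\frac{j\pi|\omega_j|^{m-1}}{m!}+|\rho_m(\zeta-h\pi)|+|\rho_{m-1}(\zeta-h\pi)|.$$
By \eqref{bdA} the last two terms are each at most $3^{-37}e^{13}$. At most two indices $j$ in the sum have $\re\omega_j<4$. For them $|\omega_j|<6$ and $j\pi\leq m$, so each contributes at most $\frac\pi26^{36}/36!$. These four terms total less than $10^{-6}$.

Define $W>0$ by $\frac\pi2W^n/n!=18$. Then $|\omega_0|<W$, and $n/e<W<0.43n$ because $(n/e)^n<n!\leq e\sqrt n(n/e)^n$. For the other indices $\re\omega_j\geq4>\im\omega_j$, so
$$|\omega_j|\leq|\omega_0|-j\pi/\sqrt2\leq We^{-2.2j/W}.$$
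Since $2.2(m-1)/W>4.977$ and $\sum_{j\geq1}je^{-4.977j}<0.007$, these indices contribute at most $0.007\pi\cdot\frac\pi2W^{m-1}/m!$. The factor $\frac\pi2W^{m-1}/m!$ is $18/W$ for $m=n$ and $18/k$ for $m=k$. So $|\eta_n|<0.03$ and $|\eta_k|<0.011$ on the segment. As $\eta_k'=\frac nk\eta_n$ and $\eta_k(a)$ is real, we also have $|\im\eta_k(\beta)|\leq0.03b$.

Write $w/k=\tau+ib/k$, where $\tau\geq0.29$ by Step 3. The equation $F_k(\beta)-\frac wkF_n(\beta)=v$ reads
$$\cos\phi+\tau\sin\phi=v-\eta_k(\beta)-\frac{ib}k\sin\phi.$$
The left side is $S\cos(\psi+ib)$ with $\psi$ real and $S^2=1+\tau^2>1.08$. Comparing real and imaginary parts, and using $0<b<4$, we find
\begin{align*}
|S\cos\psi|&\leq\frac{1.02+(b/k)\sinh b}{\cosh b}\leq1.02,\\
|S\sin\psi|&\leq\frac{0.03b+(b/k)\cosh b}{\sinh b}\leq0.15.
\end{align*}
In the first line we used $b/k\leq\tanh(b/2)$. Hence $S^2<1.07$, a contradiction.
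\end{proof}

Small values of $k$ are handled by congruences.

\begin{lemma}\label{CONG}
Let $k\geq8$. If $k$ is a prime, or if $k-2$ or $k-3$ is a power of an odd prime, then $r\leq2$.
\end{lemma}

\begin{proof}
Let $q$ be a power of an odd prime $p$. Proposition \ref{PROP} ii) gives $P_m(z)\equiv\sum_{j=0}^{p-1}(-1)^j(z+2j+1)^m\pmod p$, and hence
$$P_{q+l}\equiv(z^q-z)P_l+P_{l+1}\pmod p.$$
The polynomial $\prod_{A(u)=0}(T-V(u))$ is an $r$-th power in $\Z[T]$. So it suffices to find a value that $V$ takes once or twice on the zeros of $A$ in $\overline{\mathbb F}_p$, counted with multiplicity. We now work in $\overline{\mathbb F}_p$ and write $u=z^2$.

If $k=q+2$, then $P_n=z^{q+1}-1$ has simple zeros. At these zeros $P_k=-z-1/z$, so $V=(u+1)^2/u$. This function has degree $2$.

If $k=q+3$, then $P_n=z^q(z^2-1)-2z$, and at its zeros $V=4-(u+1)^2/(u-1)$. This function again has degree $2$. From $P_n'=2z^{q+1}-2$ and $P_n''=2z^q$ we see that only $u=-1$ can be a multiple zero of $A$, and that it is at most double. It is the only solution of $4-(u+1)^2/(u-1)=4$.

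If $k=p$, then $V=u^p$ is injective. We have $P_n(1)=0$, and $P_n(z+1)+P_n(z-1)=2$ for $z\in\mathbb F_p^*$. So $P_n$ vanishes at the $(p+1)/2$ distinct residues $1,5,\ldots,2p-1$. Hence $A$ has at least $(p-3)/4=N/2$ distinct zeros, and one of them is at most double.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CV}]
We first show that $r=1$ for $k\geq8$. By Lemma \ref{REAL} it is enough to have $r\leq2$.

Let $k\geq38$, let $z$ be as in Lemma \ref{CONJ}, and put $\zeta=\pi z/2<6$. By \eqref{bdA} we have $|F_k(\zeta)|<1.001$. Lemma \ref{NONREAL} with $v=\pm F_k(\zeta)$ shows that the fibre containing $z^2$ consists of real numbers. So $r\leq2$ by Lemma \ref{REAL}.

For $8\leq k\leq37$, Lemma \ref{CONG} applies unless $k\in\{18,24,35,36\}$. For $k=18,35$ we have $N=8,16$, and $r$ is an odd divisor of $N$. For $k=24,36$ the number $N=11,17$ is prime. Here $r=N$ would mean that $V$ minus a constant has $N$ distinct multiple zeros, although $\deg V=N+1$. So $r=1$ in all cases.

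If $k=7$, then $A=u^2-14u+61$, and the values of $V$ at its zeros are $256(91\pm270\sqrt{-3})$.

Thus, for every $k\geq7$, the values of $V$ at the zeros of $A$ are $N\geq2$ distinct conjugate numbers. In particular they are irrational, and so nonzero. The remaining critical values of $P_k$ are rational. They are $P_k(0)$ for even $k$, and $\pm P_k(1)\neq0$ for odd $k$. This proves the assertions on critical points and values.

For odd $k$, the polynomial $P_k$ is therefore Morse. For $k=2m$, the polynomial $H_m$ is Morse and $H_m(0)$ is not one of its critical values. So the monodromy group of $P_k$ induces $S_m$ on the $m$ pairs $\pm z$ of roots of $P_k-t$. The inertia generator at $t=H_m(0)$ changes the sign in exactly one pair, and its conjugates generate $C_2^m$.
\end{proof}

\section{Application of the theorem of Faltings}\label{Sec3}

By Faltings' theorem \cite{Fa}, a geometrically irreducible curve with infinitely many points in a number field has genus at most one. So we look for the components of genus at most one of the curve
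\begin{equation}\label{curve}
P_k(z)=G(y),\qquad G\in\C(y)\setminus\C.
\end{equation}
We write $\gen$ for the genus. Put
$$\Lambda(G)=\sum\bigl(e_\alpha-\gcd(e_\alpha,e_\beta')\bigr).$$
The sum is over all $\alpha,\beta\in\C\cup\{\infty\}$ with $P_k(\alpha)=G(\beta)$, and $e_\alpha,e'_\beta$ are the ramification indices of $P_k$ at $\alpha$ and of $G$ at $\beta$. The Riemann--Hurwitz formula for the projection to $y$ gives, as in Fried \cite{Fr},
\begin{equation}\label{RH}
\sum_{\text{components}}(2\gen-2)=\Lambda(G)-2k.
\end{equation}

We also use the following form of the Riemann--Hurwitz formula. If a monodromy group acts transitively on a set $\Omega$, then the fixed field of a point stabilizer satisfies $2\gen-2=-2|\Omega|+\sum\operatorname{ind}$. The sum is over the branch points, and the index $\operatorname{ind}$ is $|\Omega|$ minus the number of orbits of an inertia generator. Computations like those in the next lemma are made systematically in \cite{GS}.

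\begin{lemma}\label{GEN}
Let $L$ be a finite extension of $\C(t)$ and let $m\geq4$. Let $f$ be a Morse polynomial of degree $m$.
\begin{itemize}
\item[i)] If $f-t$ has two roots in $L$, then $\gen(L)\geq(m-2)(m-3)/2$.
\item[ii)] If $m\geq5$ and $f-t$ has a factor over $L$ of degree $j$ with $2\leq j\leq m/2$, then $\gen(L)\geq1$.
\item[iii)] If $L$ contains a root $z$ of $P_{2m}-t$ and a root $u'\neq z^2$ of $H_m-t$, then $\gen(L)\geq2$.
\item[iv)] If $H_m-t$ is irreducible and $P_{2m}-t$ is reducible over $L$, then $\gen(L)\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we bound the genus of a subfield of $L$. The inertia generators of $f$ are $m-1$ transpositions and an $m$-cycle.

i) On ordered pairs of distinct roots, a transposition has index $2m-3$ and the $m$-cycle has index $(m-1)^2$. So $2\gen-2=(m-1)(m-4)$.

ii) On $j$-element subsets, a transposition has index $\binom{m-2}{j-1}$, and the orbits of the $m$-cycle have length at least $m/\gcd(m,j)$. So
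$$2\gen-2\geq\frac1m\binom mj\bigl(j(m-j)-m-\gcd(m,j)\bigr).$$
The last factor is $m-4-\gcd(m,2)\geq0$ for $j=2$. It is at least $2m-3j-3\geq0$ for $j\geq3$.

iii) The field $\C(z^2,u')$ has positive genus by i). It is unramified over $t=H_m(0)$, so the function $z^2$ has a simple zero in it. Hence $\C(z,u')$ is a ramified quadratic extension of it.

iv) A proper factor of $P_{2m}-t$ over $L$ has exactly one root from each pair $\pm z$. The group $C_2\wr S_m$ is transitive on the $2^m$ such sets of roots. The inertia generator at $H_m(0)$ has index $2^{m-1}$, and those at the $m-1$ critical values of $H_m$ have index $2^{m-2}$. The $m$-th power of the $2m$-cycle at infinity changes all signs, so it fixes none of the sets. Thus this cycle has index at least $2^{m-1}$, and index $14$ if $m=4$. We get $2\gen-2\geq2^{m-2}(m-5)$ in general, and $2\gen-2=2$ for $m=4$.
\end{proof}

\begin{proposition}\label{LARGE}
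Let $k\geq7$ and $\deg G\geq2$. Let $L=\C(y,z)$ be the function field of a component of \eqref{curve} of genus at most one. Then one of the following holds:
\begin{itemize}
\item[i)] $k$ is odd and $z\in\C(y)$;
\item[ii)] $k$ is even and $z^2\in\C(y)$;
\item[iii)] $k=8$ and $G=c+\mu^2$, where $\deg\mu=1$ and $c$ is a critical value of $H_4$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that i) and ii) fail, and put $t=G(y)$. We claim that $P_k-t$ is irreducible over $\C(y)$.

For odd $k$, a linear factor is excluded by Lemma \ref{GEN} i) applied to $L$. Other proper factors are excluded by Lemma \ref{GEN} ii) applied to $\C(y)$.

Let $k=2m$. By Lemma \ref{GEN} iii), $z^2$ is the only root of $H_m-t$ in $L$. So over $\C(y)$ the polynomial $H_m-t$ has no linear factor, and for $m=4$ it is not a product of two quadratics. By Lemma \ref{GEN} ii) it is irreducible. The claim now follows from Lemma \ref{GEN} iv).

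Let $G$ have degree $d$ and $s$ distinct poles. Put $\nu=1$ for odd $k$ and $\nu=2$ for even $k$. For $c\in\C$ put $r_c=d-|G^{-1}(c)|$. Then $\sum_cr_c=d+s-2$, and at least $d-2r_c$ points of $G^{-1}(c)$ are unramified. By Theorem \ref{CV}, $P_k$ has $k-1$ simple critical points, and at most $\nu$ of them lie over any $c$. The poles contribute at least $ks-d$ to $\Lambda(G)$. Hence
$$\Lambda(G)\geq(k-1)d-2\nu(d+s-2)+ks-d.$$
By \eqref{RH} this says
$$2\gen(L)\geq(k-2-2\nu)(d-1)+(k-2\nu)(s-1).$$
So $k=8$, $d=2$ and $s=1$, that is, $G=c+\mu^2$. The curve $\mu^2=P_8(z)-c$ has genus at most one only if $P_8-c$ has two double zeros. Then $c$ is a critical value of $H_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RAT}]
Each of the three conditions gives infinitely many solutions. Take $x=p(y)$ in i) and $x=\frac12+wp(y)$ in ii). In iii) solve $\mu(y)=w((x-\frac12)^2-\theta)$ for $y$.

Conversely, put $z=2x-1$ and $G=2^kg$. By Faltings' theorem, all but finitely many solutions lie on components of \eqref{curve} of genus at most one. We apply Proposition \ref{LARGE} to these components.

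In its first two cases we have $G=P_k\circ R$ with $z=R(y)$, or $G=H_m\circ R$ with $z^2=R(y)$, where $R\in\C(y)$. By Lemma \ref{GEN} i) applied to $\C(y)$, the function $R$ is uniquely determined by $G$. It is therefore fixed by all automorphisms of $\C$ over $K$, and so $R\in K(y)$. Moreover, all but finitely many solutions satisfy
\begin{equation}\label{almost}
z=R(y)\quad(k\text{ odd}),\qquad z^2=R(y)\quad(k\text{ even}).
\end{equation}
For odd $k$ this is i). For even $k$ write $R=4qp^2$ with $q\in K[y]$ squarefree. Then $w^2=q(y)$ has infinitely many $K$-points, so $\deg q\leq4$. If $q$ is constant, it is a square and we have i). Otherwise we have ii).

In the third case, the pole of $g$ and its other ramification point are each unique, hence $K$-rational. So $g=\widetilde E_4(\theta)+\gamma\mu^2$ with $\widetilde E_4'(\theta)=0$, where $\widetilde E_4(\theta)$, $\gamma$ and $\mu$ are defined over $K$. As $\widetilde E_4$ is Morse, $\theta\in K$. The substitution given above identifies our curve birationally with the curve in iii).
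\end{proof}

We complete the picture for small $k$. If $G$ has algebraic coefficients, the next proposition says exactly when \eqref{curve} has infinitely many solutions in some number field.

\begin{proposition}\label{SMALL}
Let $k\leq6$. The curve \eqref{curve} has a component of genus at most one if and only if one of the following holds, with $R,X,Y\in\C(y)$.
\begin{itemize}
\item[i)] $G=P_k\circ R$.
\item[ii)] $k=2m$, $G=H_m\circ R$, and $R$ has odd order at no more than four points of $\C\cup\{\infty\}$.
\item[iii)] $\Lambda(G)\leq2k$.
\item[iv)] $k=5$ and $G=XY^2(X-2Y)^2$, where $X^2-3XY+Y^2=5$ and $X(X-4Y)$ has odd order at no more than four points.
\end{itemize}
\end{proposition}

\begin{proof}
Conditions i) and ii) are clearly sufficient. By \eqref{RH}, iii) is sufficient, and it is necessary when all components have the same genus. So let the curve be reducible. For $k\leq3$ this gives i).

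Let $k=4$ or $6$. If $H_m-G(y)$ is reducible over $\C(y)$, then by \eqref{small} it splits into linear factors, and we are led to ii). Otherwise there are two components. They are interchanged by $z\mapsto-z$, so they have the same genus.

Let $k=5$ and suppose that i) fails. Then $P_5-G(y)$ has irreducible factors of degrees $2$ and $3$. The monodromy group of $P_5$ is $S_5$, and its inertia generators are two transpositions, a double transposition and a $5$-cycle. Consider the $30$ pairs formed by a root and a set of two other roots. On them the indices are $12,12,14,24$. So the cubic factor has genus at least $2$.

Since $P_5(s^2)=(s^5-5s)^2$, we may write the roots of the quadratic factor as $z=s^2$ and $z'=s'^2$ with $s^5-5s=s'^5-5s'$. Then
$$Y=ss'=\frac{z(z^2-5)}{z'^2-5}=\frac{z'(z'^2-5)}{z^2-5}\quad\text{and}\quad X=(s+s')^2=z+z'+2Y$$
lie in $\C(y)$. For $T\in\{s,s'\}$ we have identically
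$$T^5-5T=(X^2-3XY+Y^2-5)T-(s+s')Y(X-2Y).$$
As $s\neq s'$, this gives the two equations in iv). The quadratic factor is $Z^2-(X-2Y)Z+Y^2$, with discriminant $X(X-4Y)$. Conversely, the same identity shows that under iv) the roots of this quadratic satisfy \eqref{curve}.
\end{proof}

\section{Application of the theorem of Bilu and Tichy}\label{Sec4}

Let $a,b\in\Q^*$ and let $p\in\Q[x]$ be nonzero. Up to the order of the two entries, the {\it standard pairs} of the five kinds are:
\begin{itemize}
\item[1)] $(x^m,ax^rp(x)^m)$ with $0\leq r<m$, $\gcd(r,m)=1$ and $r+\deg p>0$;
\item[2)] $(x^2,(ax^2+b)p(x)^2)$;
\item[3)] $(D_m(x,a^n),D_n(x,a^m))$ with $\gcd(m,n)=1$;
\item[4)] $(a^{-m/2}D_m(x,a),-b^{-n/2}D_n(x,b))$ with $\gcd(m,n)=2$;
\item[5)] $((ax^2-1)^3,3x^4-4x^3)$.
\end{itemize}

\begin{theorem}[Bilu and Tichy \cite{BT}]\label{BT}
Let $f,G\in\Q[x]$ be nonconstant, and suppose that $f(z)=G(y)$ has infinitely many integer solutions. Then $f=\varphi\circ f_1\circ\lambda$ and $G=\varphi\circ g_1\circ\mu$, where $\varphi,\lambda,\mu\in\Q[x]$, the polynomials $\lambda,\mu$ are linear, and $(f_1,g_1)$ is a standard pair.
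\end{theorem}

We use the identities $D_m(D_n(x,a),a^n)=D_{mn}(x,a)$ and $D_n(cx,c^2a)=c^nD_n(x,a)$. For $n\geq3$ and $a\neq0$, the critical points of $D_n(x,a)$ are simple and its critical values are $\pm2a^{n/2}$. See \cite[Section 3]{BT} for these facts.

\begin{lemma}\label{PAR}
In every row of the table we have $P_k(z)=G(y)$ on $\Gamma$. In rows 1 and 4--8, the map $(z,y)$ is a birational map over $\Q$ from $\Gamma$ to the whole curve \eqref{curve}.
\end{lemma}

\begin{proof}
In row 4 both sides equal $c^{-3}D_{3n}(t,a)$. In rows 5 and 6 both sides equal $\frac12+\frac94D_{4n}(t\sqrt{2/3},1)$. For row 6, note that $a^{-n}D_n(\delta,a)^2=D_n(\delta^2/a-2,1)+2$ and $\delta^2/a-2=-D_4(t\sqrt{2/3},1)$. The other rows are immediate from \eqref{small}.

In rows 1 and 8 we have $t=z$. In rows 4, 5 and 7, $z$ and $\delta$ are polynomials in $t$ of coprime degrees. In row 6 the same holds for $z$ and $\delta^2$. So $t$, and then $w$ where it occurs, lies in $\Q(z,y)$. In all these rows $y$ has degree $k$ on $\Gamma$, so \eqref{curve} is irreducible.
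\end{proof}

\begin{proof}[Proof of Theorem \ref{INT}]
Suppose first that a) and b) hold. If $\Gamma$ is a line or a parabola, then $z$ and $y$ are polynomials over $\Q$ in one parameter. Add to the parameter of the given point all multiples of a sufficiently divisible integer $M$. This changes $y$ and $z$ by multiples of $4$, and $z\to+\infty$ in at least one direction.

If $\Gamma$ is a hyperbola, an affine change of coordinates over $\Q$ brings it to the form $X^2-dY^2=e$, where $d$ is a positive nonsquare integer. Let $\xi>1$ be a unit of norm $1$ in $\Z[\sqrt d]$ with $\xi\equiv1\pmod M$. Multiply the value of $X+Y\sqrt d$ at the given point by $\xi^l$, $l\in\Z$. For suitable $M$ this again changes $y$ and $z$ by multiples of $4$. The new points run to both ends of the branch, and $z\to+\infty$ at one of them. In both cases \eqref{EQZ} has infinitely many solutions with $z\geq3$.

Conversely, suppose that \eqref{EQ} has infinitely many solutions. Fix $\varepsilon$ such that \eqref{EQZ} has solutions with $z\to+\infty$, and put $G=G_\varepsilon$. It suffices to put $G$ in a row of the table so that infinitely many of these solutions come from rational points of $\Gamma$. Indeed, b) is then clear. Also, the coordinates of these points have bounded denominators. An ellipse, or a hyperbola with rational asymptotes, has only finitely many such points, so a) holds.

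If infinitely many of the solutions satisfy $z=R(y)$, where $R\in\Q[y]$, then we are in row 2. Suppose that infinitely many satisfy $z^2=R(y)$ and $k$ is even. Write $R=qp^2$ with $q$ squarefree. By Siegel's theorem \cite{Si} we have $\deg q\leq2$. So we are in row 3, or $q$ is a constant square and we are in row 2.

This settles $k=1$ and $k=2$. For $k\geq7$, either $G$ is linear, which is row 1, or \eqref{almost} holds with $K=\Q$. In the latter case $R$ is a polynomial because $G$ is, and we are done again.

Let $3\leq k\leq6$, and apply Theorem \ref{BT} to $P_k$ and $G$. By \eqref{small}, the critical values $c$ of $P_k$ and the multiplicities of the zeros of $P_k-c$ are as follows:
\begin{equation}\label{types}
\begin{array}{lll}
k=3:&\pm2\ \ (1,2);&\\
k=4:&5\ \ (1,1,2),&-4\ \ (2,2);\\
k=5:&0\ \ (1,2,2),&\pm16\ \ (1,1,1,2);\\
k=6:&64\ \ (3,3),&-61\ \ (1,1,1,1,2).
\end{array}
\end{equation}
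No $P_6-c$ is a square, so $\deg\varphi\in\{k,k/2,1\}$.

\underline{The case $\deg\varphi=k$.} Here $G=P_k\circ R$ with $R\in\Q[y]$. For large real $z$, the equation $P_k(z)=P_k(R(y))$ forces $z=\pm R(y)$. This was treated above.

\underline{The case $\deg\varphi=k/2$.} As $P_k$ has no term in $z^{k-1}$, the quadratic $f_1\circ\lambda$ is a linear function of $z^2$. So $G=H_m\circ R$ with $R\in\Q[y]$. By \eqref{small}, real solutions satisfy $z^2=R(y)$, or $k=4$ and $z^2=6-R(y)$. This was also treated above.

\underline{The case $\deg\varphi=1$.} We may assume $\deg G\geq2$. By Lemma \ref{PAR} it suffices to put $G$ in one of rows 4--8. By \eqref{types}, $f_1$ is not a power of $x$.

For the first kind, $g_1=x^m$ with $m\geq2$, and exactly one zero of $P_k-\varphi(0)$ has multiplicity not divisible by $m$. So $m=2$ and $(k,\varphi(0))$ is $(3,\pm2)$ or $(5,0)$. Then $G=\varphi(0)+\gamma\mu^2$ with $\gamma\in\Q^*$. This is row 4 with $n=2$, $c=1/\gamma$, $a=\mp c$, or it is row 7.

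For the second kind, $g_1=x^2$, and $P_k-\varphi(0)$ has exactly two zeros of odd multiplicity. So $(k,\varphi(0))$ is $(4,5)$ or $(6,64)$. This gives row 6 with $n=1$, or row 8.

For the third and fourth kinds, \eqref{types} forces $k\in\{3,4\}$, and $\varphi$ is found by matching critical values. If $k=3$, the pair is of the third kind and $\varphi(x)=c^{-3}x$ with $c\in\Q$, $c^2=a^n$. Then $G=c^{-3}D_n(\mu,a^3)=c^{-1}D_n(\mu/a,a)$, which is row 4. If $k=4$ and the pair is of the third kind, then $\varphi(x)=\frac12+\frac94a^{-2n}x$. So $G=\frac12+\frac94D_n(\mu/a^2,1)$, which is row 5. For the fourth kind, after changing the signs of both entries if necessary, we have $f_1=a^{-2}D_4(x,a)$, $\varphi(x)=\frac12+\frac94x$ and $n=2l$ with $l$ odd. Then
$$G=\tfrac12-\tfrac94b^{-l}D_{2l}(\mu,b)=5-\tfrac94b^{-l}D_l(\mu,b)^2,$$
which is row 6.

For the fifth kind, $f_1$ has a triple zero. So $k=6$ and $\varphi(x)=64+125x$, and the equation is $(z^2-5)^3=125\mu^3(3\mu-4)$. At a solution with $\mu\neq0$ put $t=(z^2-5)/(5\mu)$. Then $3\mu=t^3+4$ and
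$$z^2=\tfrac53(t+1)^2\bigl((t-1)^2+2\bigr).$$
Since $-2$ is not a square modulo $5$, the right side has odd $5$-adic valuation unless it vanishes. So this case gives only finitely many solutions, and it does not occur.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, Dover, 1972.

\bibitem{AD} T. T. H. An and N. T. N. Diep, \emph{Genus one factors of curves defined by separated variable polynomials}, arXiv:1409.2216.

\bibitem{AZ} R. M. Avanzi and U. M. Zannier, \emph{Genus one curves defined by separated variable polynomials and a polynomial Pell equation}, Acta Arith. 99 (2001), 227--256.

\bibitem{Ba1} A. Bazs\'o, \emph{Polynomial values of (alternating) power sums}, Acta Math. Hungar. 146 (2015), 202--219.

\bibitem{Ba2} A. Bazs\'o, \emph{Effective results for polynomial values of (alternating) power sums of arithmetic progressions}, arXiv:2404.16535.

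\bibitem{BT} Yu. F. Bilu and R. F. Tichy, \emph{The Diophantine equation $f(x)=g(y)$}, Acta Arith. 95 (2000), 261--288.

\bibitem{Br} J. Brillhart, \emph{On the Euler and Bernoulli polynomials}, J. Reine Angew. Math. 234 (1969), 45--64.

\bibitem{Di} K. Dilcher, \emph{Asymptotic behaviour of Bernoulli, Euler, and generalized Bernoulli polynomials}, J. Approx. Theory 49 (1987), 321--330.

\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{Fr} M. Fried, \emph{On a theorem of Ritt and related Diophantine problems}, J. Reine Angew. Math. 264 (1973), 40--55.

\bibitem{GS} R. M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. 189 (2007), no. 886.

\bibitem{Ho} F. T. Howard, \emph{Roots of the Euler polynomials}, Pacific J. Math. 64 (1976), 181--191.

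\bibitem{KR} D. Kreso and Cs. Rakaczki, \emph{Diophantine equations with Euler polynomials}, Acta Arith. 161 (2013), 267--281.

\bibitem{KT} D. Kreso and R. F. Tichy, \emph{Diophantine equations and the monodromy groups}, arXiv:1601.07316.

\bibitem{Pa} F. Pakovich, \emph{On iterates of rational functions with maximal number of critical values}, arXiv:2107.05963.

\bibitem{Pe} O. Perron, \emph{Neue Kriterien f\"ur die Irreduzibilit\"at algebraischer Gleichungen}, J. Reine Angew. Math. 132 (1907), 288--307.

\bibitem{Ra} Cs. Rakaczki, \emph{On the simple zeros of shifted Euler polynomials}, Publ. Math. Debrecen 79 (2011), 623--636.

\bibitem{Se} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{Si} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), Nr. 1.

\end{thebibliography}

\end{document}
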